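\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}\quad}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\p}{\partial}

\title{Charney's conjecture for the 3-D viscous primitive equations of large-scale moist atmosphere with generic heating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{minipage}{12cm}
{\small {\bf Abstract.}\quad We study whether the temperature determines the other unknowns of the three-dimensional viscous primitive equations of the moist atmosphere, as Charney conjectured in 1969. We prove that it does for almost every heat source, at all Reynolds and Rossby numbers. First, the temperature on an open subset of space-time determines the wind and the humidity there and, for analytic sources, everywhere. Second, almost any $N$ temperature readings then determine a state on the universal attractor $\mathcal A$, once $N$ exceeds twice the fractal dimension of $\mathcal A$. Third, for an open dense set of sources, variational assimilation of finitely many temperature readings per cycle, taken in an arbitrarily small region, converges exponentially to the full solution from any first guess.}
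\end{minipage}

\section{Introduction}

A weather forecast needs equations that carry the atmosphere forward in time, and it needs a state to start from. Bjerknes stated both requirements, and Richardson's primitive equations are the standard answer to the first. The second is hard to meet because the unknowns are not equally easy to observe: global measurements of temperature are much easier to obtain than global measurements of wind. In 1969 Charney, Halem and Jastrow \cite{CHJ} proposed that the history of the temperature should make up for the missing data and determine the other variables. This is known as Charney's conjecture.

The mathematical theory of the viscous primitive equations goes back to Lions, Temam and Wang \cite{LTW}. Cao and Titi \cite{CT} proved the global existence of strong solutions for the ocean model; see \cite{Ka} for recent bounds. Guo and Huang \cite{GH} treated the moist atmosphere on the sphere and constructed a weak universal attractor. For the ocean model, compactness and finite dimensionality of the attractor were established in \cite{Ju,JT,Ch}. Following Foias and Temam \cite{FT}, one expects finitely many measurements to determine the long-time dynamics. Results of this kind for the primitive equations are given in \cite{Ch,Pe}, but they use measurements of the velocity.

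With temperature alone, much less is known. Ghil and his coauthors analyzed simplified models (see, e.g., \cite{Gh}). Farhat, Lunasin and Titi \cite{FLT} proved the conjecture for the planetary geostrophic equations, and \cite{FG} treats convection at infinite or large Prandtl number. In these two works the velocity is, exactly or nearly, a function of the temperature at the same instant. In the primitive equations the wind has its own inertia and its own instabilities, and this mechanism is absent. For the B\'enard problem, computations show that relaxing the temperature toward the data can fail to recover the velocity \cite{Al}. To our knowledge, the conjecture has remained open for the primitive equations.

In the present paper we prove it for the system of \cite{GH} with almost every heat source. The main results are Theorems 3.1, 3.2, 3.3 and 3.5. They differ from the earlier ones in two respects. No parameter is assumed small or large, and the measurements may be confined to any open region. The price is an exceptional set of heat sources. It has measure zero in a fixed finite-dimensional space of perturbations, and Remark 3.7 shows that it is not empty.

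The proof has three key steps. First, two solutions with the same temperature satisfy one equation too many. We show that this forces the heat source to satisfy an algebraic partial differential equation of bounded order. The idea of exploiting generic overdetermination algebraically is due to Gromov \cite[\S2.3.8]{Gr} and was used in fluid control by Coron and Lissy \cite{CL}. Differential algebra was applied to the observability of ordinary differential equations by Diop and Fliess \cite{DF}. Second, we make the conclusion global by analyticity. Here we use Angenent's parameter trick \cite{An}, which was applied to the primitive equations in \cite{GG}. We then count the readings by a variant of the argument of Friz, Kukavica and Robinson \cite{FR,KR}. Third, the algebraic step also applies to the linearized equations, so compactness turns it into a stability estimate. Convergence of the assimilation follows as in moving horizon estimation \cite{RRM}.

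Section 2 recalls the equations, and section 3 contains the statements. Section 4 collects function spaces and lemmas. The proofs are given in sections 5, 6 and 7.

\section{The three-dimensional viscous primitive equations of large-scale moist atmosphere}

We use the model of \cite{GH}. The domain is $\Omega=S^2\times(0,1)$, with colatitude $\theta$, longitude $\varphi$ and pressure $p=(P-p_0)\xi+p_0$, where $0<p_0<P$. The unknowns are the horizontal velocity $v=(v_\theta,v_\varphi)$, the vertical velocity $\omega$, the geopotential $\Phi$, the temperature $T$ and the mixing ratio $q$ of water vapor. Put $u=(v,\omega)$, $\nabla_u=\nabla_v+\omega\p_\xi$, $\gamma=bP/p$ and $f=2\cos\theta$. The equations are
\begin{align}
&\p_tv+\nabla_uv+\tfrac{f}{R_0}k\times v+\nabla\Phi=L_1v,\tag{2.1}\\
&\dv v+\p_\xi\omega=0,\tag{2.2}\\
&\p_\xi\Phi+\gamma(1+aq)T=0,\tag{2.3}\\
&\p_tT+\nabla_uT-\gamma(1+aq)\omega=L_2T+Q_1,\tag{2.4}\\
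&\p_tq+\nabla_uq=L_3q+Q_2,\tag{2.5}
\end{align}
where
$$L_1=\tfrac1{Re_1}\triangle+\tfrac1{Re_2}\p_\xi^2,\quad L_2=\tfrac1{Rt_1}\triangle+\tfrac1{Rt_2}\p_\xi^2,\quad L_3=\tfrac1{Rq_1}\triangle+\tfrac1{Rq_2}\p_\xi^2 .$$
Here $\nabla$, $\dv$, $\nabla_v$ and $\triangle$ are the gradient, divergence, covariant derivative and (Hodge) Laplacian of $S^2$, and $k$ is the vertical unit vector. The constants $a,b,R_0$ and the six Reynolds numbers are positive. The boundary conditions, with $\alpha_s,\beta_s>0$, are
\begin{equation}
\begin{aligned}
\xi=0:&\quad \p_\xi v=0,\ \ \omega=0,\ \ \p_\xi T=0,\ \ \p_\xi q=0,\\
\xi=1:&\quad \p_\xi v=0,\ \ \omega=0,\ \ \p_\xi T=-\alpha_sT,\ \ \p_\xi q=-\beta_sq .
\end{aligned}\tag{2.6}
\end{equation}
Thus the state is $U=(v,T,q)$, and
\begin{equation}
\omega=\int_\xi^1\dv v\,d\xi',\qquad \Phi=\Phi_s+\int_\xi^1\gamma(1+aq)T\,d\xi',\tag{2.7}
\end{equation}
where $\Phi_s$ is independent of $\xi$ and is normalized to have zero mean.

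To compare two solutions, write the second as $U+\lambda\hat U$ with $\lambda>0$, and similarly for $\omega$ and $\Phi$. Then
\begin{align}
&\p_t\hat v+\nabla_u\hat v+\nabla_{\hat u}(v+\lambda\hat v)+\tfrac f{R_0}k\times\hat v+\nabla\hat\Phi=L_1\hat v,\tag{2.8}\\
&\dv\hat v+\p_\xi\hat\omega=0,\tag{2.9}\\
&\p_\xi\hat\Phi+\gamma[(1+aq)\hat T+a\hat q(T+\lambda\hat T)]=0,\tag{2.10}\\
&\p_t\hat T+\nabla_u\hat T+\nabla_{\hat u}(T+\lambda\hat T)-\gamma[(1+aq)\hat\omega+a\hat q(\omega+\lambda\hat\omega)]=L_2\hat T,\tag{2.11}\\
&\p_t\hat q+\nabla_u\hat q+\nabla_{\hat u}(q+\lambda\hat q)=L_3\hat q.\tag{2.12}
\end{align}
We also allow $\lambda=0$, which gives the linearized equations. If $\hat T=0$ on an open set, (2.11) becomes the constraint
\begin{equation}
\nabla_{\hat u}T=\gamma[(1+aq)\hat\omega+a\hat q(\omega+\lambda\hat\omega)].\tag{2.13}
\end{equation}

\section{Statements of main results}

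Call a smooth pair $Q=(Q_1,Q_2)$ {\it observable} if, for every $\lambda\ge0$, every smooth solution of (2.1)--(2.5) and (2.8)--(2.12) on an open subset of $\mathbb R\times\Omega$ with $\hat T=0$ also has $\hat v=0$, $\hat\omega=0$ and $\hat q=0$. No boundary condition is involved. For such $Q$, two solutions with the same temperature on an open set have the same wind and humidity there. Their geopotentials differ locally by a function of time.

Let $\mathcal P_n$ be the finite-dimensional space of restrictions to $\overline\Omega\subset\mathbb R^3\times\mathbb R$ of polynomials of degree at most $n$.

\st{Theorem 3.1}{\it There is an absolute constant $n$ with the following property. Let the constants in (2.1)--(2.5) be arbitrary, and let $Q_1^*,Q_2$ be smooth functions, which may depend on time. Then $(Q_1^*+g,Q_2)$ is observable for Lebesgue-almost every $g\in\mathcal P_n$.}

\medskip
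In the remaining statements $Q$ does not depend on time, and we call it {\it analytic} if it is real analytic on $\overline\Omega$. The space $V$ with norm $\|\cdot\|$, its closed balls $B_R$, the semigroup $S(t)$ and the attractor $\mathcal A$ are recalled in subsection 4.1. By Lemma 4.3, $\mathcal A$ has a finite fractal dimension $d$ in $V$. For points $\Gamma=(z_1,\dots,z_N)$ of $(0,\infty)\times\Omega$, define the temperature readings
$$\mathcal H_\Gamma(U_0)=(T(z_1),\dots,T(z_N))\in\mathbb R^N,$$
where $T$ is the temperature of the solution $S(t)U_0$.

\st{Theorem 3.2}{\it Let $Q$ be analytic and observable. If the temperatures of two strong solutions agree on a non-empty open subset of $(0,\infty)\times\Omega$, then the solutions agree on all of $[0,\infty)\times\Omega$.}

\st{Theorem 3.3}{\it Let $Q$ be analytic and observable, and let $N>2d$. Almost every $\Gamma\in((0,\infty)\times\Omega)^N$ has the following properties.

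(i) $\mathcal H_\Gamma$ is a homeomorphism from $\mathcal A$ onto a compact subset of $\mathbb R^N$.

(ii) If $\tau>0$ and two strong solutions satisfy $\mathcal H_\Gamma(U(j\tau))-\mathcal H_\Gamma(\tilde U(j\tau))\to0$ as the integer $j\to\infty$, then $\|U(t)-\tilde U(t)\|\to0$ as $t\to\infty$.}

\medskip
In particular, all the readings may be taken in any prescribed open region. Now fix a non-empty open set $O\subset\Omega$ and $\tau>0$. An {\it $h$-net} is a finite set $\Gamma\subset[\tau/2,\tau]\times O$ that comes within distance $h$ of every point of $[\tau/2,\tau]\times O$.

\st{Proposition 3.4}{\it Let $Q^*$ be analytic and observable, and let $R,\eta>0$. There are $h,\delta,C>0$ such that, for every $Q$ with $\|Q-Q^*\|_1<\delta$, every $h$-net $\Gamma$ and all $U_0,\tilde U_0\in B_R$,}
\begin{equation}
\|S(\tau)U_0-S(\tau)\tilde U_0\|\le\eta\|U_0-\tilde U_0\|+C|\mathcal H_\Gamma(U_0)-\mathcal H_\Gamma(\tilde U_0)|.\tag{3.1}
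\end{equation}

We apply this to four-dimensional variational assimilation \cite{LT}. Let $U$ be a strong solution, and let $y_j=\mathcal H_\Gamma(U(j\tau))+e_j$ be its readings, with errors $e_j$. Starting from any $W_0\in V$, set
\begin{equation}
W_j^a\in\operatorname*{argmin}_{W\in B_\rho}\Big(\|W-W_j\|^2+\mu^2|\mathcal H_\Gamma(W)-y_j|^2\Big),\qquad W_{j+1}=S(\tau)W_j^a.\tag{3.2}
\end{equation}

\st{Theorem 3.5}{\it There is an open dense subset $\mathcal G$ of $H^1(\Omega)\times H^1(\Omega)$, containing all analytic observable pairs, with the following property. For $Q\in\mathcal G$ there are an absorbing ball $B_\rho$ and numbers $h,\mu_0>0$ such that, for every $h$-net $\Gamma$ and every $\mu\ge\mu_0$, minimizers in (3.2) exist, and any choice of them satisfies
$$\|W_{j+1}-U((j+1)\tau)\|\le\tfrac12\|W_j-U(j\tau)\|+\mu|e_j|$$
whenever $U(j\tau)\in B_\rho$, hence for all large $j$. With exact readings, the wind, temperature and humidity are thus recovered in $H^1(\Omega)$ at an exponential rate.}

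\medskip
For the long-time statements of Theorem 3.3, the perturbation of the heat source need not break the zonal symmetry.

\st{Proposition 3.6}{\it Let $(Q_1^*,Q_2)$ be analytic. For almost every polynomial $g(\cos\theta,\xi)$ of degree at most $n$, the conclusions of Theorem 3.3 hold for $Q=(Q_1^*+g,Q_2)$.}

\st{Remark 3.7}Not every pair is observable. Let $Q_1,Q_2$ depend only on $\xi$, and let $T(\xi),q(\xi)$ solve $L_2T+Q_1=L_3q+Q_2=0$ with (2.6). Any solution $v$ of the Navier--Stokes equations on the rotating sphere, with $\omega=0$, completes them to a solution of (2.1)--(2.6). The temperature then carries no information about $v$. These winds decay, and we do not know whether the asymptotic form of the conjecture holds for every heat source.

\st{Remark 3.8}The proofs give no numerical values for $n$, $h$ and $\mu_0$. Also, the experiments of \cite{CHJ} inserted the observed temperature directly into the model. We do not claim that this particular procedure converges.

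\section{Preliminaries}

\subsection{Some function spaces}

The norms of $L^2(\Omega)$ and $H^m(\Omega)$ are written $|\cdot|_2$ and $\|\cdot\|_m$. Let $H_1$ be the space of square integrable horizontal fields with $\dv\int_0^1v\,d\xi=0$, and let $\Pi$ be the orthogonal projection onto it. Put $H=H_1\times L^2\times L^2$ and $V=H\cap H^1$, with $\|\cdot\|=\|\cdot\|_1$. Identifying $Q$ with $(0,Q_1,Q_2)$, we write (2.1)--(2.6) as
\begin{equation}
\p_tU+AU+GU+B(U,U)=Q,\tag{4.1}
\end{equation}
where
\begin{align*}
AU&=-(\Pi L_1v,\ L_2T,\ L_3q),\\
GU&=\Big(\Pi\big[\tfrac f{R_0}k\times v+\textstyle\int_\xi^1\gamma\nabla T\,d\xi'\big],\ -\gamma\omega,\ 0\Big),\\
B(U,\tilde U)&=\Big(\Pi\big[\nabla_u\tilde v+a\textstyle\int_\xi^1\gamma\nabla(q\tilde T)\,d\xi'\big],\ \nabla_u\tilde T-a\gamma\tilde q\,\omega,\ \nabla_u\tilde q\Big).
\end{align*}
The operator $A$ is positive and self-adjoint on $H$. Its domain consists of the elements of $V\cap H^2$ satisfying (2.6), and $D(A^{1/2})=V$. The operator $G$ is bounded from $V$ to $H$. Set
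$$E_\tau=H^1(0,\tau;H)\cap L^2(0,\tau;D(A))\subset C([0,\tau];V).$$

The pair $Y=(U,\hat U)$ of section 2 solves
\begin{equation}
\p_tY+AY+GY+B_\lambda(Y,Y)=(Q,0),\tag{4.2}
\end{equation}
where $A$ and $G$ act on each entry and
$$B_\lambda\big((U,\hat U),(W,\hat W)\big)=\big(B(U,W),\ B(U,\hat W)+B(\hat U,W)+\lambda B(\hat U,\hat W)\big).$$
We keep the letters $H,V,E_\tau$ for the spaces of pairs. Taking $\hat U=0$ gives back (4.1).

We use the following result from \cite{GH}; see Theorems 3.1, 3.2, 3.4, Propositions 3.3, 7.1 and the estimates of subsection 5.2 there.

\st{Theorem 4.1 (Guo and Huang)}{\it Let $Q\in H^1\times H^1$. Each $U_0\in V$ gives a unique global strong solution $U(t)=S(t)U_0$. Its norm in $C([0,\tau];V)\cap L^2(0,\tau;H^2)$ is bounded in terms of $\tau$ and upper bounds for $\|U_0\|$ and $\|Q\|_1$. Each $S(t)$ is weakly sequentially continuous on $V$. There is an absorbing ball $B_\rho$, and $\rho$ can be chosen uniformly for $Q$ in bounded sets. There is a weakly closed set $\mathcal A\subset B_\rho$ with $S(t)\mathcal A=\mathcal A$ that attracts bounded sets weakly.}

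\subsection{Some lemmas}

\st{Lemma 4.2}{\it One has
\begin{equation}
|B(U,W)|_2\le c\,\|U\|^{1/2}\|U\|_2^{1/2}\|W\|^{1/2}\|W\|_2^{1/2}.\tag{4.3}
\end{equation}
For $Y_1,Y_2\in E_\tau$, the map
$$W\mapsto\big(\p_tW+AW+GW+B_\lambda(Y_1,W)+B_\lambda(W,Y_2),\ W(0)\big)$$
is an isomorphism from $E_\tau$ onto $L^2(0,\tau;H)\times V$. Its inverse is bounded in terms of $\tau$ and upper bounds for $\lambda$ and $\|Y_i\|_{E_\tau}$. The same holds with $B$ in place of $B_\lambda$.}

\st{Proof.}Let $\|\cdot\|_{4,r}$ be the norm of $L^4(S^2;L^r(0,1))$. The inequalities of Minkowski and Ladyzhenskaya give $\|w\|_{4,2}\le c|w|_2^{1/2}\|w\|_1^{1/2}$. Moreover,
$$\|w\|_{4,\infty}\le c(\|w\|_{4,2}+\|\p_\xi w\|_{4,2}),\qquad \|\omega\|_{4,\infty}\le c\|\nabla v\|_{4,2}.$$
In each product occurring in $B$, estimate in $\|\cdot\|_{4,\infty}$ a factor that is $\omega$ or an undifferentiated component, and estimate the other factor in $\|\cdot\|_{4,2}$. This gives (4.3). In particular, $B_\lambda$ is bounded from $E_\tau\times E_\tau$ to $L^2(0,\tau;H)$.

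Call $F$ the first entry of the image of $W$. Pairing it with $AW$ and using (4.3) and Young's inequality, we get
$$\frac d{dt}|A^{1/2}W|_2^2+|AW|_2^2\le c\Big(1+\sum_i\|Y_i\|^2\|Y_i\|_2^2\Big)|A^{1/2}W|_2^2+c|F|_2^2 .$$
Gronwall's inequality gives the bound. It persists when $G$ and $B_\lambda$ are multiplied by a number in $[0,1]$, so the method of continuity gives surjectivity.\hfill$\square$

\medskip
It follows that strong solutions belong to $E_\tau$, and that solutions of (4.2) in $E_\tau$ are determined by their initial values.

\st{Lemma 4.3}{\it Let $U,\tilde U$ be strong solutions with distinct initial values in $B_R$. Put $\lambda=\|\tilde U_0-U_0\|$ and $Y=(U,(\tilde U-U)/\lambda)$. For $0<\varepsilon<\tau$,
\begin{equation}
\|Y\|_{E_\tau}+\|Y\|_{C^{1/2}([\varepsilon,\tau];H^2)}\le C,\tag{4.4}
\end{equation}
where $C$ depends only on $\varepsilon,\tau,R$ and an upper bound for $\|Q\|_1$. The set $\mathcal A$ is compact in $V$ and has finite fractal dimension.}

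\st{Proof.}The function $\hat U=(\tilde U-U)/\lambda$ solves
$$\p_t\hat U+A\hat U+G\hat U+B(U,\hat U)+B(\hat U,\tilde U)=0,\qquad\|\hat U(0)\|=1 .$$
So Theorem 4.1 and Lemma 4.2 bound $Y$ in $E_\tau$. Note also that $\lambda\le2R$.

By Lemma 4.2 and the implicit function theorem, the problem
$$\p_tW+(1+s)[AW+GW+B_\lambda(W,W)-(Q,0)]=0,\qquad W(0)=Y(0),$$
has a solution $W_s\in E_\tau$ that is smooth in $s$ near $0$. By uniqueness, $W_s(t)=Y((1+s)t)$. Differentiating at $s=0$, we find that $t\p_tY\in E_\tau$ solves the linear problem of Lemma 4.2 with $Y_1=Y_2=Y$, right side $\p_tY$ and zero initial value. Hence $Y$ is bounded in $H^1(\varepsilon,\tau;H^2)$, which gives (4.4).

Thus $S(\tau)$ is Lipschitz from $\mathcal A\subset V$ into $H^2$, and it maps $\mathcal A$ onto itself. Since $H^2$ embeds compactly in $H^1$, the set $\mathcal A$ is compact. For the same reason there is a fixed $m$ such that a covering of $\mathcal A$ by $j$ sets of diameter at most $r$ yields one by $mj$ sets of diameter at most $r/2$. Therefore $d\le\log_2m$.\hfill$\square$

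\st{Lemma 4.4}{\it Let $Q$ be analytic and let $Y\in E_\tau$ solve (4.2). Then $Y$, together with its vertical velocities and geopotentials, is smooth on $(0,\tau)\times\overline\Omega$, and $Y$ is real analytic on $(0,\tau)\times\Omega$. For compact $K\subset(0,\tau)\times\Omega$ and every $r$, the map $Y(0)\mapsto Y|_K$ is locally Lipschitz from $V$ to $C^r(K)$.}

\st{Proof.}{\it Step 1. Time and horizontal variables.} For $\psi\in SO(3)$ let $\psi^*$ be the pull-back by $\psi$. It commutes with $A$ and $B_\lambda$. For $\sigma\in so(3)$ let $Z_\sigma$ be the generator of $(e^{t\sigma})^*$, which is bounded from $V$ to $H$. Consider
\begin{equation}
\begin{gathered}
\p_tW-Z_\sigma W+(1+s)\big[AW+G_{t\sigma}W+B_\lambda(W,W)-((e^{t\sigma})^*Q,0)\big]=0,\\
W(0)=Y_0,
\end{gathered}\tag{4.5}
\end{equation}
where $G_{t\sigma}$ is $G$ with $f$ replaced by $f\circ e^{t\sigma}$. The left side is analytic in $(W,s,\sigma)$ with values in $L^2(0,\tau;H)$. By Lemma 4.2 and the analytic implicit function theorem, (4.5) has a solution in $E_\tau$ that is analytic in $(Y_0,s,\sigma)$ near $(Y(0),0,0)$. By uniqueness it equals $(e^{t\sigma})^*Y((1+s)t)$, where $Y$ now denotes the solution with initial value $Y_0$.

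Evaluating at a fixed time and using the group law, we see that
$$(Y_0,t,\psi)\mapsto\psi^*Y(t)\in V$$
is analytic for $0<t<\tau$ and $\psi\in SO(3)$. So are its derivatives in $\psi$, which include the rotational derivatives of $\psi^*Y(t)$. The map is therefore analytic with values in $H^2(S^2;H^1(0,1))\subset C(S^2;H^1(0,1))$. Evaluate it at a fixed point $x_0\in S^2$. Since $\psi\mapsto\psi x_0$ is an analytic submersion, $Y(t,x,\cdot)$ is an analytic function of $(Y_0,t,x)$ with values in $H^1(0,1)$.

Suppose the same holds with values in $H^m(0,1)$, $m\ge1$. Averaging the momentum equations over $\xi$ removes their $\p_\xi^2$ terms by (2.6), and shows that $\nabla\Phi_s$ and $\nabla\hat\Phi_s$ are analytic in $(Y_0,t,x)$. Solving the equations for $\p_\xi^2Y$, we find that $\p_\xi^2Y$ is analytic with values in $H^{m-1}(0,1)$. By induction the claim holds for every $m$. This proves the smoothness and the Lipschitz dependence.

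{\it Step 2. The vertical variable.} Work in a chart of $S^2$, with $z=(z_0,z_1,z_2)$ standing for time and the horizontal coordinates. Let $X$ list $Y$, its first spatial derivatives, $\omega$, $\hat\omega$, $\nabla\Phi$ and $\nabla\hat\Phi$. The equations and the equality of mixed derivatives give a first order system
$$\p_\xi X=\sum_{i=0}^2A_i(z)\p_{z_i}X+F(z,\xi,X),$$
with $A_i$ and $F$ analytic and $F$ polynomial in $X$. Fix $(z^0,\xi_0)$. The data $X(\cdot,\xi_0)$ are analytic by Step 1. So the Cauchy--Kovalevskaya theorem gives an analytic solution $X^*$ near $(z^0,\xi_0)$ with these data.

The difference $D=X-X^*$ solves a linear first order system and vanishes at $\xi=\xi_0$. By Step 1, $D$ and the coefficients of this system are bounded, continuous in $\xi$, and holomorphic in $z$ on a polydisc of some radius $2r$ about $z^0$. Following Ovsyannikov, integrate in $\xi$ and apply Cauchy's estimate $j$ times, shrinking the radius by $r/j$ each time. On the polydisc of radius $r$ this gives
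$$|D(z,\xi)|\le\frac{(cj/r)^j|\xi-\xi_0|^j}{j!}\,\sup|D| .$$
For $|\xi-\xi_0|<r/(ce)$ the right side tends to zero as $j\to\infty$. So $X=X^*$ near $(z^0,\xi_0)$.\hfill$\square$

\medskip
We also need two standard facts on K\"ahler differentials; see \cite[Theorem 16.14]{Ei} and \cite{Jo}.

\st{Lemma 4.5}{\it Let $K\subset F$ be fields of characteristic zero. Let $\Lambda$ be the $F$-vector space of K\"ahler differentials of $F$ over $K$, with its $K$-linear derivation ${\rm d}:F\to\Lambda$.

(i) Elements of $F$ that are algebraically independent over $K$ have linearly independent differentials.

(ii) Commuting derivations $\p_i$ of $F$ that preserve $K$ induce commuting additive maps of $\Lambda$ with $\p_i(x\,{\rm d}y)=(\p_ix)\,{\rm d}y+x\,{\rm d}(\p_iy)$.}

\section{Local determination of the wind and the humidity}

\subsection{Formal solutions}

Write (2.1)--(2.5) and (2.8)--(2.12) in the coordinates $(t,\theta,\varphi,\xi)$, with $\hat T=0$, $Q_1=Q_1^*+g$ and $\lambda\in\{0,1\}$. These equations are polynomial relations between $g$, the eleven unknowns
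\begin{equation}
v_\theta,\ v_\varphi,\ \omega,\ \Phi,\ q,\quad\hat v_\theta,\ \hat v_\varphi,\ \hat\omega,\ \hat\Phi,\ \hat q,\quad T,\tag{5.1}
\end{equation}
and their derivatives. The coefficients are polynomials with integer coefficients in the following {\it data}: $\cos\theta$, $Q_1^*$, $Q_2$, $\lambda$, and the non-vanishing quantities $\kappa=1/\sin\theta$, $\gamma$, $a$, $1/R_0$ and the reciprocals of the Reynolds numbers.

A {\it formal solution} consists of the following:
\begin{itemize}
\item fields $K\subset F$ of characteristic zero, with commuting derivations $\p_0,\p_1,\p_2,\p_3$ of $F$ that preserve $K$ and stand for $\p_t,\p_\theta,\p_\varphi,\p_\xi$;
\item elements of $K$ standing for the data, the non-vanishing quantities being represented by non-zero elements;
\item elements of $F$ standing for $g$ and (5.1), which satisfy the equations and $\p_0g=0$.
\end{itemize}
For $\alpha\in\mathbb N^3$ write $g_\alpha=\p_1^{\alpha_1}\p_2^{\alpha_2}\p_3^{\alpha_3}g$.

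\st{Proposition 5.1}{\it There is an absolute constant $n$ such that, in every formal solution with $(\hat v_\theta,\hat v_\varphi,\hat\omega,\hat q)\ne0$, the elements $g_\alpha$, $|\alpha|\le n$, are algebraically dependent over $K$.}

\st{Proof.}{\it Step 1. Linearization.} Let $\mathcal D$ be the ring of linear differential operators in $\p_0,\dots,\p_3$ with coefficients in $F$, and let $\mathcal D_j$ consist of those of order at most $j$. The associated graded ring is $F[\zeta_0,\dots,\zeta_3]$. By Lemma 4.5, $\Lambda$ is a $\mathcal D$-module. Put
$$M_j=\sum_y\mathcal D_j\,{\rm d}y,\qquad M=\bigcup_jM_j,\qquad\gr M=\bigoplus_{j\ge0}M_j/M_{j-1},$$
where $y$ runs over (5.1) and $M_{-1}=0$. The $F[\zeta]$-module $\gr M$ is generated by the eleven classes $[y]$ of ${\rm d}y$ in degree zero.

Applying ${\rm d}$ to an equation linearizes it, because the data have zero differential. The terms of highest order then give a relation between the classes $[y]$. Equation (2.4) and $\p_0g=0$ show that
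\begin{equation}
{\rm d}g\in M_2,\qquad\p_0\,{\rm d}g=0.\tag{5.2}
\end{equation}

{\it Step 2. Principal symbols.} Let
$$\ell_1=\tfrac1{Re_1}(\zeta_1^2+\kappa^2\zeta_2^2)+\tfrac1{Re_2}\zeta_3^2,\qquad\ell_3=\tfrac1{Rq_1}(\zeta_1^2+\kappa^2\zeta_2^2)+\tfrac1{Rq_2}\zeta_3^2 .$$
Time derivatives count as first order. So (2.1), (2.2), (2.3) and (2.5) give
$$\ell_1[v_\theta]=\ell_1[v_\varphi]=0,\quad\zeta_1[v_\theta]+\kappa\zeta_2[v_\varphi]+\zeta_3[\omega]=0,\quad\zeta_3[\Phi]=0,\quad\ell_3[q]=0 .$$
Equations (2.8), (2.9), (2.10) and (2.12) give the same relations for the hatted unknowns. For $[T]$ there are two cases.

Suppose first that $\hat u\ne0$. The only differentiated unknown in (2.13) is $T$. Hence
$$\ell\,[T]=0,\qquad\ell=\hat v_\theta\zeta_1+\kappa\hat v_\varphi\zeta_2+\hat\omega\zeta_3\ne0 .$$

Suppose next that $\hat u=0$, so that $\hat q\ne0$. Then (2.8) gives $\p_1\hat\Phi=0$, and (2.10) gives $\p_1(a\gamma\hat qT)=0$. Hence $\zeta_1(\hat q\,[T]+T\,[\hat q])=0$. Multiplying by $\ell_3$, we obtain $\ell_3\,\ell\,[T]=0$, now with $\ell=\zeta_1$.

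In both cases $\gr M$ is annihilated by
\begin{equation}
\Theta=\ell_1\,\ell_3\,\zeta_3\,\ell .\tag{5.3}
\end{equation}
This is a non-zero homogeneous polynomial of degree $6$ that does not involve $\zeta_0$.

{\it Step 3. Elimination.} We use a standard Noetherian argument for filtered modules. Put $J=\mathcal D\,{\rm d}g$ and $J_j=J\cap M_j$. The module $\gr J=\bigoplus J_j/J_{j-1}$ is a graded submodule of $\gr M$. It is therefore generated by the classes of finitely many elements $m_i\in J_{j_i}$. Induction on $j$ gives $J_j=\sum_i\mathcal D_{j-j_i}m_i$. Choose an integer $c$ such that every $m_i$ lies in $\mathcal D_c\,{\rm d}g$. Then
\begin{equation}
J_j\subset\mathcal D_{j+c}\,{\rm d}g\qquad\text{for all }j.\tag{5.4}
\end{equation}

Let $\mathcal L\in\mathcal D_6$ have principal symbol $\Theta$. By Step 2, $\mathcal LM_j\subset M_{j+5}$. With $r=c+3$, (5.2) and (5.4) give
$$\mathcal L^r{\rm d}g\in J_{2+5r}\subset\mathcal D_{6r-1}\,{\rm d}g .$$
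So ${\rm d}g$ is annihilated by an operator of order $6r$ with principal symbol $\Theta^r$. Write this operator with its coefficients on the left, and delete the terms containing $\p_0$, each of which annihilates ${\rm d}g$ by (5.2). The principal part is unchanged, since $\Theta$ does not involve $\zeta_0$. We obtain a non-trivial linear relation between the differentials ${\rm d}g_\alpha$. By Lemma 4.5(i), the family of all $g_\alpha$ is algebraically dependent over $K$.

{\it Step 4. A uniform order.} Suppose that for each $j$ there is a formal solution $K_j\subset F_j$ with $(\hat u,\hat q)\ne0$ in which the $g_\alpha$, $|\alpha|\le j$, are algebraically independent over $K_j$. Let $K\subset F$ be their ultraproduct along a non-principal ultrafilter. This is again a formal solution with $(\hat u,\hat q)\ne0$. A non-zero polynomial over $K$ involves finitely many monomials, so it is represented by non-zero polynomials over $K_j$ in these monomials. For large $j$ the latter do not vanish at $(g_\alpha)$. Hence all the $g_\alpha$ are algebraically independent over $K$, which contradicts Step 3.\hfill$\square$

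\subsection{Almost every heat source is observable}

\st{Proof of Theorem 3.1.}Let $n$ be given by Proposition 5.1, and let $\Sigma$ be $\mathbb R\times\Omega$ with the poles removed. Let $\mathcal K$ be the smallest ring of functions on $\Sigma$ that contains the rational constants and the data and is closed under the four coordinate derivatives. This ring is countable. Fix a countable dense set $\Sigma_0\subset\Sigma$.

Let $\Psi$ be a polynomial in the variables $g_\alpha$, $|\alpha|\le n$, with coefficients in $\mathcal K$. Let $z\in\Sigma_0$ be a point at which some coefficient is non-zero. The linear map $g\mapsto(g_\alpha(z))_{|\alpha|\le n}$ on $\mathcal P_n$ is onto, because $\xi$ and two of the Cartesian coordinates are local coordinates on $\Omega$. So $g\mapsto\Psi[g](z)$ is a non-zero polynomial on $\mathcal P_n$, and its zero set is null. There are countably many pairs $(\Psi,z)$. Thus almost every $g$ has the following property:
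\begin{equation}
\text{if $\Psi[g]$ vanishes on an open set, so does every coefficient of $\Psi$.}\tag{5.5}
\end{equation}

Fix such a $g$ and suppose that $(Q_1^*+g,Q_2)$ is not observable. Then there is a smooth solution, on a ball $\mathcal U\subset\Sigma$, with $\hat T=0$ and with $(\hat u,\hat q)$ nowhere zero. Rescaling the hatted unknowns, we may assume that $\lambda\in\{0,1\}$.

Let $\mathcal R$ be the ring of functions on $\mathcal U$ generated by $\mathcal K$ and by all derivatives of $g$ and of (5.1). It is countable. The boundary of the zero set of each element of $\mathcal R$ is closed and nowhere dense. By Baire's theorem, some $z^0\in\mathcal U$ lies on none of these boundaries. An element of $\mathcal R$ that vanishes at $z^0$ then vanishes near $z^0$. Consequently the germs of $\mathcal R$ at $z^0$ form an integral domain, which is stable under differentiation.

Let $F$ be its field of fractions, and let $K\subset F$ be the field of fractions of the germs of $\mathcal K$. These fields and the germs of the solution form a formal solution with $(\hat u,\hat q)\ne0$. Apply Proposition 5.1 and clear denominators. We obtain $\Psi$ such that $\Psi[g]=0$ near $z^0$, while some coefficient of $\Psi$ has a non-zero germ at $z^0$. This contradicts (5.5).\hfill$\square$

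\section{Determination of the state on the universal attractor}

\st{Proof of Theorem 3.2.}By Lemma 4.4, both solutions are real analytic on the connected set $(0,\infty)\times\Omega$. By observability with $\lambda=1$, they coincide on the open set where their temperatures agree. So they coincide for all $t>0$, and at $t=0$ by continuity.\hfill$\square$

\st{Proof of Theorem 3.3.}(i) Let $\mathcal X$ be the set of differences $w=T-\tilde T$ of temperatures of solutions starting from distinct points of $\mathcal A$. By Lemma 4.4 and Theorem 3.2, each $w\in\mathcal X$ is analytic and not identically zero. At a zero $z$ of $w$ there is therefore a multi-index $\alpha\in\mathbb N^4$ with $\p^\alpha w(z)=0$ and ${\rm D}\p^\alpha w(z)\ne0$. Here ${\rm D}$ is the gradient in $(t,\theta,\varphi,\xi)$.

Up to a null set, $(0,\infty)\times\Omega$ is a countable union of closed coordinate cubes. Fix $N$ such cubes $K_i$, multi-indices $\alpha^i$ and an integer $m\ge1$. Let $Z$ be the set of $(z_1,\dots,z_N)\in\prod K_i$ for which some $w\in\mathcal X$ satisfies
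$$\p^{\alpha^i}w(z_i)=0,\qquad|{\rm D}\p^{\alpha^i}w(z_i)|\ge2/m,\qquad i=1,\dots,N .$$
Up to a null set, the $\Gamma$ for which $\mathcal H_\Gamma$ is not injective on $\mathcal A$ are contained in countably many sets of this form. It suffices to show that $Z$ is null.

Put $r=2+\max|\alpha^i|$ and choose $d'$ with $2d<d'<N$. By Lemma 4.4 and the compactness of $\mathcal A$, the set $\mathcal X$ lies in a Lipschitz image of $\mathcal A\times\mathcal A$ in $C^r(\bigcup K_i)$. It is thus bounded there, and it is covered by $C\varepsilon^{-d'}$ balls of radius $\varepsilon$ centered in $\mathcal X$. Suppose that $\varepsilon\le1/m$ and that $w$ lies in the ball with center $w_0$. Then $z_i$ belongs to
\begin{equation}
\{z\in K_i:\ |\p^{\alpha^i}w_0(z)|\le\varepsilon,\ |{\rm D}\p^{\alpha^i}w_0(z)|\ge1/m\}.\tag{6.1}
\end{equation}

Using the $C^r$ bound, divide $K_i$ into a number of subcubes that is independent of $\varepsilon$ and $w_0$, on each of which ${\rm D}\p^{\alpha^i}w_0$ varies by at most $1/(4m)$. On a subcube that meets (6.1), one partial derivative of $\p^{\alpha^i}w_0$ has modulus at least $1/(4m)$ throughout. By Fubini's theorem, (6.1) has measure at most $C\varepsilon$. The outer measure of $Z$ is therefore at most $C\varepsilon^{N-d'}$, which tends to zero with $\varepsilon$.

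So $\mathcal H_\Gamma$ is injective on $\mathcal A$ for almost every $\Gamma$. It is continuous and $\mathcal A$ is compact, which proves (i).

(ii) By Theorem 4.1 and (4.4), the sequence $(U(j\tau),\tilde U(j\tau))$ is precompact in $V\times V$. Each limit point lies in $\mathcal A\times\mathcal A$, and its two entries have the same readings. By (i) they are equal. Hence $\|U(j\tau)-\tilde U(j\tau)\|\to0$, and (4.4) controls the intermediate times.\hfill$\square$

\st{Proof of Proposition 3.6.}Repeat section 5 with the additional equation $\p_2g=0$, and with the hypothesis $(\hat v_\theta,\hat\omega)\ne0$. The polynomial (5.3) remains non-zero when $\zeta_2=0$. In Step 3 we may thus also delete the terms containing $\p_2$, and we obtain a relation between the $g_\alpha$ with $\alpha_2=0$. Step 4 is unchanged, and we take $n$ large enough for both versions. Polynomials in $(\cos\theta,\xi)$ of degree at most $n$ realize all $n$-jets in $(\theta,\xi)$ away from the poles. So, for almost every such $g$, two smooth solutions with the same temperature have $\hat v_\theta=\hat\omega=0$.

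Let $U_0,\tilde U_0\in\mathcal A$ have the same temperature for $t>0$. Extend the solutions to complete trajectories in $\mathcal A$. By analyticity their temperatures agree for all $t\in\mathbb R$. Their difference then has $\hat v_\theta=\hat\omega=0$, and $\p_\varphi\hat v_\varphi=0$ by (2.9). Put $m=\hat v_\varphi\sin\theta$, and let $\langle\cdot\rangle$ denote the mean in $\varphi$. Averaging the zonal component of (2.8), we get
$$\p_tm+\langle v_\theta\rangle\p_\theta m+\langle\omega\rangle\p_\xi m=\tfrac1{Re_1}(\p_\theta^2m-\cot\theta\,\p_\theta m)+\tfrac1{Re_2}\p_\xi^2m .$$
The averaged flow is divergence free and tangent to the boundary. Also $m$ vanishes at the poles, and $\p_\xi m=0$ at $\xi=0,1$. Multiplying by $m$ and integrating over $\Omega$ gives
$$\frac12\frac d{dt}|m|_2^2+\frac1{Re_1}\big(|\p_\theta m|_2^2+|m|_2^2\big)+\frac1{Re_2}|\p_\xi m|_2^2=0 .$$
Since $m$ is bounded in $L^2$ as $t\to-\infty$, we have $m=0$. Now (2.12) reads $\p_t\hat q+\nabla_u\hat q=L_3\hat q$. By (2.6), $|\hat q|_2$ decays at a fixed exponential rate, and the same argument gives $\hat q=0$.

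Thus $U_0=\tilde U_0$. In other words, $0\notin\mathcal X$. This is the only consequence of observability used in the proof of Theorem 3.3.\hfill$\square$

\section{Convergence of the assimilation}

\st{Proof of Proposition 3.4.}Suppose the statement is false. Then there are sources $Q^j\to Q^*$ in $H^1$, $(1/j)$-nets $\Gamma_j$ and distinct $U_0^j,\tilde U_0^j\in B_R$ for which (3.1) fails with $C=j$. Form $\lambda_j$ and $Y^j=(U^j,\hat U^j)$ as in Lemma 4.3. Dividing by $\lambda_j$, we have
\begin{equation}
\|\hat U^j(\tau)\|>\eta+j\max_{\Gamma_j}|\hat T^j| .\tag{7.1}
\end{equation}
By (4.4) and the Arzel\`a--Ascoli theorem, along a subsequence $\lambda_j\to\lambda\ge0$, and $Y^j\to Y=(U,\hat U)$ weakly in $E_\tau$ and strongly in $C([\varepsilon,\tau];H^{7/4})$ for each $\varepsilon>0$. In particular, the convergence is uniform on $[\tau/2,\tau]\times\overline\Omega$. By (4.3), $Y$ solves (4.2) with the source $Q^*$.

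The left side of (7.1) is bounded, so in the limit
$$\|\hat U(\tau)\|\ge\eta,\qquad\hat T=0\ \text{ on }[\tau/2,\tau]\times O .$$
By Lemma 4.4, $Y$ is analytic on $(0,\tau)\times\Omega$. Since $Q^*$ is observable, $\hat U=0$ on $(\tau/2,\tau)\times O$; this is where the case $\lambda=0$ of the definition is needed. Hence $\hat U=0$ on $(0,\tau)\times\Omega$, and $\hat U(\tau)=0$ by continuity. This is a contradiction.\hfill$\square$

\st{Proof of Theorem 3.5.}For an analytic observable $Q^*$, choose $\rho$ so that $B_\rho$ is absorbing whenever $\|Q-Q^*\|_1\le1$. Take $h$, $C$ and $\delta\le1$ from Proposition 3.4 with $R=\rho$ and $\eta=1/8$, and put $\mu_0=4C$. Let $\mathcal G$ be the union, over all such $Q^*$, of the balls $\|Q-Q^*\|_1<\delta$. This set is open. It is dense by Theorem 3.1, because polynomials are dense in $H^1(\Omega)$.

By Theorem 4.1, (4.4) and the compact embedding of $H^2(\Omega)$ in $C(\overline\Omega)$, the map $\mathcal H_\Gamma$ is weakly sequentially continuous on $B_\rho$. So minimizers in (3.2) exist.

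Put $U_j=U(j\tau)$ and $d_j=\|W_j-U_j\|$. If $U_j\in B_\rho$, it is a competitor in (3.2), with cost $d_j^2+\mu^2|e_j|^2$. Therefore
$$\|W_j^a-U_j\|\le2d_j+\mu|e_j|,\qquad|\mathcal H_\Gamma(W_j^a)-\mathcal H_\Gamma(U_j)|\le\frac{d_j}\mu+2|e_j| .$$
Inserting these bounds in (3.1) and using $\mu\ge4C$, we obtain
$$d_{j+1}\le\Big(\frac14+\frac C\mu\Big)d_j+\Big(\frac\mu8+2C\Big)|e_j|\le\frac12d_j+\mu|e_j| .$$
This proves the theorem.\hfill$\square$

\end{document}
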